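# Monotonicity of the orthogonal speed from the Schwarz–Pick lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bracci, Cordella and Kourou proved, under additional hypotheses, that the orthogonal speed of a non-elliptic semigroup in the unit disc is asymptotically monotone with respect to the Koenigs domain. Betsakos and Karamanlis removed these hypotheses by proving that the orthogonal speed increases with time. Both papers rely on harmonic measure. We give a short elementary proof of both results. It consists of the Schwarz–Pick inequality for a difference quotient of the Koenigs function and the Cauchy–Schwarz inequality on a square.

## 1. Introduction

Let $(\phi_t)_{t\ge0}$ be a continuous semigroup of holomorphic self-maps of the unit disc $\mathbb D$. Assume it is *non-elliptic*, that is, without fixed points in $\mathbb D$. We use only the two basic facts of the theory (see [4, Theorems 1.8.4 and 8.3.1, and Chapter 9]).

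* There is a *Denjoy–Wolff point* $\tau\in\partial\mathbb D$. Every orbit tends to $\tau$, and every $\phi_t$ maps each horodisc at $\tau$ into itself.
* There is a *Koenigs function*, a univalent map $h:\mathbb D\to\mathbb C$ with $h\circ\phi_t=h+it$ for all $t\ge0$.

Write $k_\Omega$ for the hyperbolic distance of a domain $\Omega$, normalized so that the metric of $\mathbb D$ is $|dz|/(1-|z|^2)$. The *orthogonal speed* $v^o(t)$ is the hyperbolic distance from $0$ to the hyperbolic projection of $\phi_t(0)$ on the diameter $(-\tau,\tau)$.

Let $(\tilde\phi_t)$ be a second non-elliptic semigroup, and mark its associated objects with a tilde. Bracci [3, Question 4] asked whether $h(\mathbb D)\subset\tilde h(\mathbb D)$ implies

$$\liminf_{t\to\infty}\,[v^o(t)-\tilde v^o(t)]>-\infty. \tag{1}$$

### Known results

Bracci, Cordella and Kourou proved (1) with $\limsup$ in place of $\liminf$ [5, Theorem 1.1]. They proved (1) itself when one of the two domains is quasi-symmetric with respect to vertical axes, or when $\tilde h(\mathbb D)$ is starlike [5, Theorem 1.2]. They also proved it when $\tilde v^o$ is eventually non-decreasing. Their proof translates the speed into a harmonic measure and uses Gaier's theorem and the strong Markov property.

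Betsakos and Karamanlis [2, Theorem 1.1] then showed that the orthogonal speed is always strictly increasing. Together with [5], this gives (1) in general. They also work with harmonic measure. Their tools include prime ends, the strong Markov property, and a reflection lemma derived from a polarization theorem of Solynin. Under the normalization $h(0)=\tilde h(0)=0$, they further showed that the lower limit in (1) is at least $-\log2$ [2, Theorem 1.4].

The combination of [5] and [2] is the only earlier proof of (1) that I know. See the introduction of [6] for a recent account of the subject.

### What is new

We prove the following theorem directly from the two facts above.

**Theorem.** *Let $(\phi_t)$ and $(\tilde\phi_t)$ be non-elliptic semigroups in $\mathbb D$.*

**(a)** *The function $v^o$ is strictly increasing on $[0,\infty)$.*

**(b)** *Suppose that $h(\mathbb D)\subset\tilde h(\mathbb D)$, and put $d=k_{\tilde h(\mathbb D)}(h(0),\tilde h(0))$. Then, for every $t\ge0$,*

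$$\tilde v^o(t)\le v^o(t)+\pi+2d
\qquad\text{and}\qquad
|\phi_t(0)-\tau|\le 2e^{2\pi+4d}\,|\tilde\phi_t(0)-\tilde\tau|.$$

Part (b) contains Theorems 1.1 and 1.2 of [5], with no extra hypothesis on the domains and with explicit constants valid at all times. Part (a) is Theorem 1.1 of [2].

The contribution is the proof, given in Sections 2–4. Its main new point is inequality (6), which reduces part (a) to one application of the Schwarz–Pick lemma. A length–area estimate then replaces the harmonic measure estimates of [5]. The proof uses no potential theory or boundary correspondence, and it treats all types of semigroups and orbits at once.

Section 5 is not needed for the Theorem. It contains two remarks and a direct derivation of the asymptotic constant $\log 2$ of [2].

## 2. Passing to the half-plane

The map $C(z)=(\tau+z)/(\tau-z)$ sends $\mathbb D$ onto $\mathbb H=\{\operatorname{Re}z>0\}$, whose hyperbolic metric is $|dz|/(2\operatorname{Re}z)$. Put

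$$\psi_t=C\circ\phi_t\circ C^{-1},\qquad H=-i\,h\circ C^{-1},\qquad w(t)=\psi_t(1).$$

The two basic facts become

$$w(t)\to\infty,\qquad \operatorname{Re}\psi_t(z)\ge\operatorname{Re}z,\qquad H(\psi_t(z))=H(z)+t.$$

Thus $\psi_t(z)=H^{-1}(H(z)+t)$ has $t$-derivative $1/H'(\psi_t(z))$. At $t=0$ this derivative has non-negative real part, because $\operatorname{Re}\psi_t(z)\ge\operatorname{Re}z$. We obtain the familiar Berkson–Porta relations

$$\operatorname{Re}H'\ge0\ \text{ on }\mathbb H,\qquad w'(t)=\frac1{H'(w(t))}. \tag{2}$$

In particular, $\operatorname{Re}w(t)$ is non-decreasing and at least $1$.

The geodesics of $\mathbb H$ orthogonal to $(0,\infty)$ are the half-circles centred at $0$, so the projection of $w(t)$ on $(0,\infty)$ is $|w(t)|$. Also $C(z)+1=2\tau/(\tau-z)$. Hence

$$v^o(t)=\tfrac12\log|w(t)|,\qquad |\phi_t(0)-\tau|=\frac2{|w(t)+1|}. \tag{3}$$

The Schwarz–Pick lemma says that a holomorphic function $p$ on $\mathbb H$ with $\operatorname{Re}p\ge0$ satisfies

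$$|p'(z)|\le\frac{\operatorname{Re}p(z)}{\operatorname{Re}z}. \tag{4}$$

(If $\operatorname{Re}p$ vanishes somewhere, then $p$ is constant and (4) is trivial.) In particular, a holomorphic map $g:\mathbb H\to\mathbb H$ satisfies $|g'(z)/g(z)|\le1/\operatorname{Re}z$. Integrating along the geodesic from $1$ to $z$ gives

$$\bigl|\log|g(z)|-\log|g(1)|\bigr|\le2k_{\mathbb H}(1,z). \tag{5}$$

## 3. Proof of part (a)

The difference quotient

$$p(z)=\frac{H(z)-H(1)}{z-1}=\int_0^1H'\bigl(1+s(z-1)\bigr)\,ds$$

is holomorphic on $\mathbb H$, and $\operatorname{Re}p\ge0$ by (2). This is the observation behind the Noshiro–Warschawski univalence criterion.

Fix $t>0$ and write $w=w(t)$ and $w'=w'(t)$. Since $H(w)-H(1)=t$, we have $w\ne1$ and

$$p(w)=\frac t{w-1},\qquad (w-1)^2p'(w)=(w-1)H'(w)-t=\frac{w-1}{w'}-t.$$

Inequality (4) at $z=w$, multiplied by $|w-1|^2$, therefore reads

$$\left|\frac{w-1}{w'}-t\right|\le t\,\frac{\operatorname{Re}w-1}{\operatorname{Re}w}<t. \tag{6}$$

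So $(w-1)/w'$ has positive real part, and hence

$$\frac{d}{dt}\log|w-1|=\operatorname{Re}\frac{w'}{w-1}>0.$$

Since $\operatorname{Re}w$ is non-decreasing, $|w|^2=|w-1|^2+2\operatorname{Re}w-1$ is strictly increasing. By (3), so is $v^o$. $\qquad\blacksquare$

## 4. Proof of part (b)

The following lemma is an instance of the classical length–area method of Grötzsch and Ahlfors.

**Lemma.** *Let $f:\mathbb H\to\mathbb H$ be univalent, and let $R\ge1$ and $M>0$. Suppose that for every $r\ge R$ there is $z\in\mathbb H$ with $|z|=r$ and $|f(z)|\ge M$. Then $M\le e^{2\pi}R\,|f(1)|$.*

*Proof.* Put $a=\log(e^\pi R|f(1)|)$, $b=\log M$ and $L=b-a$. We must show that $L\le\pi$, so we may assume $L>0$.

The function $F(\zeta)=\log f(e^\zeta)$ is a univalent self-map of the strip $S=\{|\operatorname{Im}\zeta|<\pi/2\}$. Consider the square $Q$ and its open subset $E$ given by

$$Q=\{\zeta\in S:\log R<\operatorname{Re}\zeta<\log R+\pi\},\qquad E=\{\zeta\in Q:a<\operatorname{Re}F(\zeta)<b\}.$$

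By hypothesis, each vertical cross-section of $Q$ contains a point where $\operatorname{Re}F\ge b$. At its midpoint $x>0$, inequality (5) gives $\operatorname{Re}F(x)\le\log|f(1)|+x<a$. So the cross-section contains an interval, lying in $E$, along which $\operatorname{Re}F$ passes from $a$ to $b$. The integral of $|F'|$ over this interval is at least $L$.

Integrating in $x$ and applying the Cauchy–Schwarz inequality, we get

$$\pi L\le\iint_E|F'|\le(\operatorname{area}Q)^{1/2}\Bigl(\iint_E|F'|^2\Bigr)^{1/2}\le\pi\,(\pi L)^{1/2}.$$

The last step holds because $F$ maps $E$ injectively into a rectangle with sides $L$ and $\pi$. Hence $L\le\pi$. $\qquad\square$

Now suppose that $h(\mathbb D)\subset\tilde h(\mathbb D)$. Then $f=\tilde H^{-1}\circ H$ is a univalent self-map of $\mathbb H$, and $k_{\mathbb H}(1,f(1))=d$. Moreover,

$$f(w(s))=\tilde H^{-1}(H(1)+s)=\tilde\psi_s(f(1))\qquad(s\ge0).$$

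Fix $t\ge0$. Apply (5) at $z=f(1)$, first to the identity map and then to $\tilde\psi_s$. Together with part (a) for $(\tilde\phi_t)$, this gives

$$|f(1)|\le e^{2d},\qquad |f(w(s))|\ge e^{-2d}|\tilde w(s)|\ge e^{-2d}|\tilde w(t)|\quad\text{for all }s\ge t.$$

As $s$ runs over $[t,\infty)$, the continuous function $|w(s)|$ takes every value $r\ge|w(t)|$. The Lemma, with $R=|w(t)|$ and $M=e^{-2d}|\tilde w(t)|$, yields

$$|\tilde w(t)|\le e^{2\pi+4d}\,|w(t)|.$$

By (3), this is the first inequality in (b). The second also follows from (3), since $|\tilde w+1|\le2|\tilde w|$ and $|w|\le|w+1|$. $\qquad\blacksquare$

## 5. Complements

### The additive constant cannot be dropped

Take $H(z)=i(z-1)$ and $\tilde H(z)=\frac12(z+i)^2-i$. Their images are

$$\{\operatorname{Im}\zeta>-1\}\subset\mathbb C\setminus\{x-i:x\le0\}.$$

Both are invariant under translation to the right, so they define non-elliptic semigroups. Also $H(1)=\tilde H(1)=0$, so $d=0$. Here $w(t)=1-it$ and $\tilde w'(0)=1/(1+i)$. As $t\to0$ we get $v^o(t)=O(t^2)$ and $\tilde v^o(t)=t/4+O(t^2)$. Thus $\tilde v^o(t)>v^o(t)$ for small $t>0$.

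### The universal rate of convergence

The inequality $|\zeta-t|<t$ is equivalent to $\operatorname{Re}(1/\zeta)>1/(2t)$. So (6) shows that even $|w(t)-1|/\sqrt t$ is increasing. By (3), this gives Betsakos's estimate $|\phi_t(0)-\tau|=O(t^{-1/2})$ from [1].

### The asymptotic constant $\log 2$

Replacing the Lemma by a slightly longer argument recovers [2, Theorem 1.4]. The argument uses the reflection trick from the classical proof of Lindelöf's theorem on asymptotic values. In substance, it reproves the case of Gaier's estimate used in [5].

**Proposition.** *If $h(\mathbb D)\subset\tilde h(\mathbb D)$ and $h(0)=\tilde h(0)$, then*

$$\arctan\frac1{|\tilde w(t)|}\ge\frac14\arctan\frac1{|w(t)|}\qquad(t\ge0).$$

*Consequently, $\liminf_{t\to\infty}[v^o(t)-\tilde v^o(t)]\ge-\log2$.*

*Proof.* We use the minimum principle for bounded harmonic functions on subdomains of $\mathbb H$. The boundary point $\infty$ may be ignored, as one sees by adding $\varepsilon\log|z+1|$.

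Let $f$ be as in Section 4. Now $f(1)=1$ and $f(w(s))=\tilde w(s)$. Fix $t$, write $w(t)=x+iy$, and set

$$u(z)=\operatorname{Re}\arctan\frac{f(z+iy)}{|\tilde w(t)|},\qquad \Gamma=\{w(s)-iy:s\ge t\}.$$

The path $\Gamma$ joins $x$ to $\infty$ within $\{\operatorname{Re}z\ge x\}$. For $\zeta\in\mathbb H$ we have $0<\operatorname{Re}\arctan\zeta<\pi/2$, and $\operatorname{Re}\arctan\zeta\ge\pi/4$ when $|\zeta|\ge1$. So $u$ is positive, bounded and harmonic on $\mathbb H$, and $u\ge\pi/4$ on $\Gamma$ by part (a).

We claim that $u\ge\pi/8$ on $[x,\infty)$. Otherwise some $r>x$ lies in a component $V$ of the open set

$$\{z\in\mathbb H:u(z)+u(\bar z)<\pi/4\}.$$

This set is symmetric about the real axis and misses $\Gamma$. If $V$ were contained in $\{\operatorname{Re}z\ge x\}$, then $u(z)+u(\bar z)$ would equal $\pi/4$ at all finite boundary points of $V$, contradicting the minimum principle. So $V$ contains a path from $r$ to a point $q$ with $\operatorname{Re}q<x$.

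Continue this path vertically to the point $\operatorname{Re}q$. Along the resulting path, $\arg(z-x)$ changes by an odd multiple of $\pi$. The path and its reversed mirror image therefore form a loop with non-zero winding number about $x$. This loop misses $\Gamma$, which is impossible because $\Gamma$ joins $x$ to $\infty$. The claim follows.

The map $\zeta\mapsto x\sin\zeta$ sends the strip $0<\operatorname{Re}\zeta\le\pi/2$ onto $\mathbb H$, and its right edge onto $[x,\infty)$. By the claim and the minimum principle,

$$u(x\sin\zeta)\ge\tfrac14\operatorname{Re}\zeta$$

on this strip. Choose $\zeta=\alpha+i\beta$ in the strip with $x\sin\zeta=1-iy$. Then $x\sin\alpha\cosh\beta=1$ and $x\cos\alpha\sinh\beta=-y$, so

$$\cot^2\alpha=x^2\cos^2\alpha\cosh^2\beta=x^2\cos^2\alpha+y^2\le|w(t)|^2.$$

Therefore

$$\arctan\frac1{|\tilde w(t)|}=u(1-iy)\ge\frac\alpha4\ge\frac14\arctan\frac1{|w(t)|}.$$

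Letting $t\to\infty$ gives $\limsup|\tilde w(t)|/|w(t)|\le4$, and (3) completes the proof. $\qquad\blacksquare$
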